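\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newenvironment{proof}{\medskip\par\noindent{\bf Proof}\ }{\hfill $\Box$
\medskip\par}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\dd{\mathbf{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Multi-level summability of formal solutions of singularly perturbed first order algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
{\small \begin{center}
{\bf Abstract}
\end{center}

We prove that every formal power series solution, in the parameter, of a singularly perturbed algebraic differential equation of first order has canonical sums in all but countably many directions. Finitely many Gevrey levels occur, and they are read on the semistable reduction of an algebraic curve. The procedure is ordinary multisummation except at the last level, where the sector may have to be perforated by very small discs, or narrowed to the critical opening. Examples show that ordinary multisummability can fail in both situations. Neither arises for the Schr\"odinger equation with a polynomial potential depending analytically on the parameter: its WKB solutions are always multisummable, with levels given by a Newton polygon.

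}
\bigskip

\section{Introduction}

The equations considered in this paper are the algebraic differential equations of first order with a complex parameter,
\begin{equation}\label{e1}
P(z,y,\partial_z y,\epsilon)=0,
\end{equation}
where $P(z,y,p,\epsilon)$ is a polynomial in $(z,y,p)$ whose coefficients are holomorphic at $\epsilon=0$. We are given a formal solution
\begin{equation}\label{e2}
\hat y(z,\epsilon)=\sum_{n\ge0}y_n(z)\epsilon^n
\end{equation}
with coefficients holomorphic on a disc $U$. Let $\ord$ denote the order in $\epsilon$. Our only hypothesis is that the perturbation is singular along $\hat y$.

\medskip
\textbf{Assumption (A):} $\ord P_y(z,\hat y,\partial_z\hat y,\epsilon)<\ord P_p(z,\hat y,\partial_z\hat y,\epsilon)$.
\medskip

Some such hypothesis is needed, since every series with constant coefficients solves $\partial_zy=0$. Assumption (A) holds for the formal slow manifold along any normally hyperbolic branch of a planar polynomial slow-fast system. It also holds for the Riccati equation $\epsilon\partial_zy+y^2=Q(z,\epsilon)$, with $Q$ rational in $z$ and $Q(z,0)\not\equiv0$. The formal solutions of the latter give the WKB solutions $\exp(\epsilon^{-1}\int\hat y\,dz)$ of
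\begin{equation}\label{e3}
\epsilon^2\partial_z^2\psi=Q(z,\epsilon)\psi.
\end{equation}

For series in the independent variable the summation problem has a complete answer. Every formal solution of an analytic ordinary differential equation is multisummable, by the theorems of W. Balser, B. Braaksma, J.-P. Ramis and Y. Sibuya \cite{bbrs,br,rasi}. For series in the parameter, the known results require additional hypotheses. Gevrey estimates are local and hold very generally \cite{crss}, but summability depends on the behavior of the equation far from $U$. This is seen in the criteria of W. Balser and J. Mozo-Fern\'andez \cite{bamo}, and in the recent ones of M. Ksi\c{a}\.zkiewicz and S. Michalik \cite{ksmi}, for linear model equations. Summability with one level was proved near a nondegenerate irregular singular point by M. Canalis-Durand, J. Mozo-Fern\'andez and R. Sch\"afke \cite{cms}. For (\ref{e3}) it is due to T. Dunster, D. Lutz and R. Sch\"afke \cite{dls}, T. Koike and R. Sch\"afke (see \cite{iwna}, Theorem 2.17), G. Nemes \cite{ne} and N. Nikolaev \cite{ni1}, and nonlinear systems are treated in \cite{ni2}. In these last five works one follows a trajectory of a differential for infinite time, and assumes that the perturbation remains subordinate to the leading term all along it.

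That assumption fails when turning points escape with $\epsilon$ towards the end of the trajectory, and then new levels appear. K. Suzuki and Y. Takei \cite{suta,ta} found two levels for (\ref{e3}) with $Q=z-\epsilon^2z^2$. They also treated one equation of third order, and both proofs use integral representations of the solutions. A. Lastra and S. Malek \cite{lama1}, whose work is our starting point, obtained two Gevrey levels from the coexistence of fixed and moving singularities in a family of partial differential equations, and multisummability for certain configurations of sectors; see also \cite{lama2}. These results raise the question whether multisummability in the parameter is a general law. To our knowledge it was open even for (\ref{e3}) with polynomial $Q$.

Our aim is to answer this question for all the equations (\ref{e1}). The answer has three parts.

First, $\hat y$ can always be summed (Theorem~\ref{teopral}). There are finitely many rational levels such that, at all but finitely many points of $U$ and with countably many directions excluded, $\hat y$ has a sum which solves (\ref{e1}) and is determined by the series alone. All the steps of the summation but the last are those of ordinary multisummability. If $k$ is the last level, the sum is defined on a domain of one of three kinds:
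\begin{enumerate}
\item a sector of opening larger than $\pi/k$, which is ordinary multisummability;
\item such a sector, with a sequence of superexponentially small discs removed;
\item a domain of opening exactly $\pi/k$.
\end{enumerate}

Second, only the first kind occurs for (\ref{e3}) when $Q$ is polynomial in $z$ (Theorem~\ref{teowkb}). The WKB solutions are then multisummable, whatever the dependence of $Q$ on $\epsilon$. The levels are given by the Newton polygon of $Q$, the singular directions are explicit, and the sums are solutions which decay at infinity.

Third, ordinary multisummability is not a general law (Proposition~\ref{propex}). We give equations with sums of the second and of the third kind whose formal solutions are not multisummable for any levels or directions. This already happens for (\ref{e3}) with a rational potential. The second kind reflects a phenomenon of level $1^+$, familiar for difference equations \cite{im}, and the third reflects recurrent trajectories.

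The strategy is the following. We approximate $\hat y$ by an algebraic function, obtained by asking that a derivative of high order $N$ vanish. This is the zero-derivative principle of numerical analysis \cite{gkkz}. The approximation lives on a family of curves, which degenerates at $\epsilon=0$ to a curve with nodes. The linearization of (\ref{e1}) gives each component a meromorphic differential and a level, as in the theory of degenerating abelian differentials \cite{bcggm}. We follow a trajectory on the first component. If it runs into a multiple pole which is a node, we continue on the next component, whose level is higher, and so on. For a nonlinear equation it is not clear that a single approximation stays accurate through all these changes of scale. We prove that it does (Proposition~\ref{propgood}), using a Newton polygon argument in the manner of H. Fine \cite{fi} to get bounds independent of $N$. This is why the number of levels is finite. We then solve the equation along broken geodesics with one side for each level, and compare the solutions by the method of \cite{rasi}. The three kinds of sums correspond to the three ways in which the last trajectory can end.

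We do not claim that every level in our lists is needed for a given equation, and equations of higher order are treated only through the Riccati equation.

The paper is arranged as follows. Section~\ref{sec2} defines the three kinds of sums and proves their uniqueness. Section~\ref{sec3} reduces (\ref{e1}) to an auxiliary equation on a family of curves. Its analytic solutions are constructed in Section~\ref{sec4}, and its formal solution is summed in Section~\ref{sec5}. Section~\ref{sec6} contains the main results and the examples.

\section{Functions with exponential decay and sums in several levels}\label{sec2}

Let $\mathbb{E}$ be either $\C$ or the Banach space of bounded holomorphic functions on a disc. Sectors have their vertex at $0$ and lie on the Riemann surface of the logarithm. Let $\A$ be the sheaf on $\R$ whose germs at $\theta$ are the $\mathbb{E}$-valued holomorphic functions, bounded by a power of $1/|\epsilon|$, on a small sector around $\arg\epsilon=\theta$. A germ is \emph{$k$-flat} if it is $O(\exp(-c|\epsilon|^{-k}))$ for some $c>0$. These germs form a subsheaf $\A^{\le-k}$. A section of $\A/\A^{\le-k}$ on an interval is thus given by one function near each of its directions, with $k$-flat differences.

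A function has $\sum a_n\epsilon^n$ as Gevrey expansion of order $1/k$ if, on proper subsectors, the remainder after $n$ terms is at most $C^{n+1}n!^{1/k}|\epsilon|^n$. Two functions with the same such expansion have a $k$-flat difference. We use two classical results.

\medskip
\textbf{Theorem (RS)} (Ramis--Sibuya; \cite{hssi}, Theorem XI-2-3, and \cite{lama1}, Section 6.1). Bounded holomorphic functions on finitely many sectors covering a punctured disc, whose differences are $k$-flat, have a common Gevrey expansion of order $1/k$.

\medskip
\textbf{Theorem (W)} (relative Watson lemma; \cite{mara}, and \cite{pusi}, Chapter 7). Let $\mathbb{E}=\C$ and $0<k<k'$. Then $\A^{\le-k}/\A^{\le-k'}$ has no nonzero section on a closed interval of length $\pi/k$.
\medskip

Given levels $0<k_1<\dots<k_q$ and directions $d_1,\dots,d_q\in\R$, we put $I_0=\R$ and
$$I_j=\left[d_j-\frac{\pi}{2k_j},d_j+\frac{\pi}{2k_j}\right],\qquad \eta=\left(\frac{e^{id_q}}{\epsilon}\right)^{k_q}.$$
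The directions are \emph{admissible} if $I_1\supset\dots\supset I_q$, for instance if they are all equal. The interval $I_q$ corresponds to $|\arg\eta|\le\pi/2$.

\begin{defin}\label{def1}
Fix levels and admissible directions. A \emph{tower} for $\hat f\in\mathbb{E}[[\epsilon]]$ consists of sections $f_j$ of $\A/\A^{\le-k_{j+1}}$ on $I_j$, for $0\le j<q$, with two properties. The representatives of $f_0$ have $\hat f$ as Gevrey expansion of order $1/k_1$, and $f_j-f_{j-1}$ is $k_j$-flat on $I_j$ for $1\le j<q$.
\end{defin}

\begin{defin}\label{def2}
Let $(f_j)$ be a tower for $\hat f$. Let $f$ be holomorphic, and bounded by a power of $|\eta|$, on a domain $\Omega$. Below, $R,\delta,b,c$ denote positive constants. We call $f$ a \emph{sum} of $\hat f$
\begin{enumerate}
\item \emph{of the first kind}, if $\Omega=\{|\eta|>R,\ |\arg\eta|<\pi/2+\delta\}$ and, near every direction of $I_q$,
\begin{equation}\label{eflat}
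f-f_{q-1}=O(e^{-c|\eta|})\quad\hbox{in }\Omega;
\end{equation}
\item \emph{of the second kind}, if the same estimate holds, and $\Omega$ is the unbounded component of what remains of such a sector after removing finitely many sequences of discs $|\eta-\eta_n|\le n^{-cn}$, $n\ge1$, where $\eta_n\ne0$ and $\eta_n/n$ has a limit in $\C^{\star}$;
\item \emph{of the third kind}, if $\Omega=\{|\eta|>R,\ |\arg\eta|<\pi/2-|\eta|^{-b}\}$, the estimate (\ref{eflat}) holds near every interior direction of $I_q$, and the following holds at each end of $I_q$. If $\tilde f$ represents $f_{q-1}$ at that end and $L>0$, then
\begin{equation}\label{eend}
f-\tilde f=O(e^{-L\re\eta})
\end{equation}
on each interior ray close enough to that end.
\end{enumerate}
\end{defin}

To have a sum of the first kind is to be \emph{multisummable}, in the formulation of B. Malgrange and J.-P. Ramis \cite{mara}. Domains of the second kind go back to \'E. Borel's monogenic functions \cite{bo}, and those of the third kind are modelled on the standard domains of Yu. Il'yashenko \cite{il}. Sums of a given kind can be added and multiplied, and sums of the first kind can be substituted in holomorphic maps. The definitions are invariant under a ramification $\epsilon=\tau^M$, which multiplies the levels by $M$ and divides the directions by $M$. One can also insert a new level below $k_q$, with any direction that keeps admissibility, by repeating a term of the tower.

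\begin{prop}\label{propuniq}
Two sums of $\hat f$ of the same kind, with the same levels and directions, agree on a domain of that kind.
\end{prop}
\begin{proof}
Evaluating at points, we may assume $\mathbb{E}=\C$. The tower is unique, by Theorem (W) and induction on $j$. Let $g$ be the difference of the two sums.

For the first two kinds, compactness of $I_q$ gives $|g|\le Ce^{-c|\eta|}$ on a domain $\Omega$ of the same kind, with $\delta<\pi/2$. Choose $a<1$ with $a(\pi/2+\delta)>\pi/2$, and put
$$\Pi(\eta)=\sum n^{a-1}\log|1-\eta/\eta_n|,$$
the sum being over all the removed discs. Since $\sum n^{a-1}\log(1+|\eta/\eta_n|)=O(|\eta|^a)$, we have $\Pi\le C'|\eta|^a$ everywhere. For the same reason $\Pi\ge-C'|\eta|^a$ far out on a fixed ray in $\re\eta>0$, chosen different from the limit directions of the $\eta_n$. On the boundary of the $n$-th disc, $\Pi\le-cn^a\log n+O(n^a)$. Also $\re\eta^a\le-c'|\eta|^a$ on the sides of the sector.

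Hence, for small $\kappa>0$, the harmonic function $V=\re\eta^a+\kappa\Pi$ is at most some constant $V_0$ on $\partial\Omega$, and tends to $+\infty$ along the ray. For every $L>0$ the subharmonic function $\log|g|+L(V-V_0)$ tends to $-\infty$ at infinity, so it is at most $\log C$ in $\Omega$. Letting $L\to\infty$ we get $g=0$ on the nonempty open set $\{V>V_0\}$, and thus on $\Omega$.

For the third kind, we divide $g$ by a power of $\eta$ to make it bounded. For each $L$, (\ref{eend}) shows that $ge^{L\eta}$ is bounded on the sides of a sector of opening less than $\pi$ around the positive axis. By the Phragm\'en--Lindel\"of principle it is bounded on this axis. If $\max(0,1-b)<a<1$, the map $w\mapsto w+w^a$ sends a half-plane $\re w>R'$ into $\Omega$. So $g(w+w^a)$ is bounded on a half-plane and decays faster than every exponential on the real axis. Such a function vanishes identically.
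\end{proof}

\section{An auxiliary problem on a family of algebraic curves}\label{sec3}

Put $K=\C\{\epsilon\}[1/\epsilon]$, and let $\M$ be the field of meromorphic functions on $U$. A series in $\M((\epsilon))$ which is algebraic over $K(z)$ converges near all but finitely many points of $U$, as recalled in Section~\ref{sec32}. We therefore assume in this section that $\hat y$ is transcendental over $K(z)$.

We replace $P$ by its irreducible factor over $K$ which vanishes along $\hat y$, scaled to have coefficients in $\C\{\epsilon\}$. The cofactor does not vanish along $\hat y$, because $P_y$ does not, so Assumption (A) is preserved. Now $P$ involves $p$, and $P_p$ does not vanish along $\hat y$. Otherwise $P$, or the resultant of $P$ and $P_p$, would be an algebraic equation for $\hat y$.

\subsection{An algebraic approximation of the formal solution}

Consider the integral domain
$$B=K[z,y,p,1/(P_yP_p)]/(P),$$
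of transcendence degree $2$ over $K$, with generators $(x_1,x_2,x_3,x_4)=(z,y,p,1/(P_yP_p))$. Since $P_p$ is invertible, a $K$-derivation from $B$ to a $B$-module is determined by its values on $z$ and $y$, which are arbitrary. Define derivations $D$ and $\nabla$ of $B$ by
$$Dz=1,\quad Dy=p,\qquad \nabla z=0,\quad\nabla y=1.$$
We put
$$\lambda=\nabla p=-\frac{P_y}{P_p},\qquad c_{ij}=\frac{\lambda^{j-1}\,\partial_y^i\partial_p^jP}{i!\,j!\,P_p}\quad(i+j\ge2).$$
The elements $\lambda$, $1/\lambda$, $\nabla\lambda$, $\nabla x_l$ and $c_{ij}$ are polynomials in $x_1,\dots,x_4$ over $\C\{\epsilon\}$. Fix a bound $\nu\ge1$ for their degrees. Then $\nabla^ix_l$ has degree at most $i\nu$ for $i\ge1$.

Let $F\supset K(z)$ be a field, with a derivation $c\mapsto c'$ extending $d/dz$ and a real valuation $v$ which is nonnegative on $\C\{\epsilon\}$. To a $K[z]$-algebra homomorphism $f\mapsto f_*$ from $B$ to $F$ we attach a \emph{size} $h$ and a \emph{defect} $E$:
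\begin{equation}\label{ehE}
h=\max\{0,-v(x_{1*}),\dots,-v(x_{4*})\},\qquad E=\frac{y_*'-p_*}{\lambda_*}.
\end{equation}
If $f$ has degree at most $n$, then $v(f_*)\ge-nh$. Comparing values on $z$ and $y$ gives
\begin{equation}\label{eder}
(f_*)'=(Df)_*+\lambda_*E\,(\nabla f)_*,\qquad f\in B.
\end{equation}

\begin{lemma}\label{lem1}
Assume that there is $k>0$ with $v(c'/\lambda_*)\ge v(c)+k$ for all $c\in F$. Let $S\in F$ be nonzero, with $3\nu h<v(S)\le v(E)$. Consider the Taylor homomorphism
$$T:B\to F[[w]],\qquad Tf=\sum_{i\ge0}(\nabla^if)_*\frac{S^iw^i}{i!},$$
and the set $\mathcal{N}=w-E/S+\mathfrak{m}[[w]]$, where $\mathfrak{m}=\{c\in F:v(c)>0\}$. Then
$$W:=\frac{Tp-y_*'-S'w}{S}\in\lambda_*\mathcal{N},\qquad T(D^Ny)\in y_*^{(N)}+\lambda_*^NS\,\mathcal{N}\quad(N\ge1).$$
\end{lemma}
\begin{proof}
We have
$$\frac{W}{\lambda_*}=w-\frac ES-\frac{S'}{\lambda_*S}\,w+\sum_{i\ge2}\frac{(\nabla^ip)_*S^{i-1}}{i!\,\lambda_*}\,w^i.$$
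Here $v(S'/\lambda_*S)\ge k$, and the $i$-th coefficient of the sum has valuation at least
\begin{equation}\label{epos}
(i-1)v(S)-(i+1)\nu h>0.
\end{equation}
This proves the first claim. Let $\tilde D\phi=\phi'+W\partial_w\phi$, where the prime acts on the coefficients. The derivations $T\circ D$ and $\tilde D\circ T$ agree on $z$ and $y$, so they are equal. Hence $T(D^Ny)=y_*^{(N)}+\tilde D^N(Sw)$. If $c\in F$ is nonzero, and $\phi=w$ or $\phi\in\mathcal{N}$, then
$$\tilde D(c\phi)=\lambda_*c\left(\frac{c'}{\lambda_*c}\,\phi+\frac{\phi'}{\lambda_*}+\frac{W}{\lambda_*}\,\partial_w\phi\right)\in\lambda_*c\,\mathcal{N}.$$
The second claim follows by induction.
\end{proof}

The formal solution defines a homomorphism $f\mapsto\hat f$ from $B$ to $\M((\epsilon))$ with zero defect. Let $\hat h$ be its size for $v=\ord$, and let $\hat k=-\ord\hat\lambda$. Assumption (A) says that $\hat k\ge1$. We fix an integer
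$$n_0>\hat k+3\nu\hat h.$$
We shall use the following uniqueness property, for series in a root of $\epsilon$:
\begin{equation}\label{euniq}
\hbox{a formal solution $\hat y+\Delta$ of (\ref{e1}) with $\ord\Delta\ge n_0$ is equal to $\hat y$.}
\end{equation}
Indeed $n_0>\hat h\ge\ord\hat P_y$. If $\Delta\ne0$, the first term of the Taylor expansion $0=\hat P_y\Delta+\hat P_p\Delta'+\cdots$ would have smaller order than all the others.

\begin{prop}\label{propapp}
For every $N>n_0$ there is a $K[z]$-algebra homomorphism $f\mapsto f_*$ from $B$ to $\M((\epsilon))$ such that $(D^Ny)_*=0$. Its image generates a finite extension $F$ of $K(z)$, and for $v=\ord$,
$$h=\hat h,\qquad v(\lambda_*)=-\hat k,\qquad v(y_*-\hat y)\ge n_0,\qquad n_0\le v(E)<\infty.$$
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem1} to $f\mapsto\hat f$ with $S=\epsilon^{n_0}$. By the bound on the degree of $\nabla^ix_l$ and by (\ref{epos}), the series $Tx_l-\hat x_l$ and $T\lambda/\hat\lambda-1$ belong to $\epsilon\M[[\epsilon,w]]$. Since $N\hat k>n_0$, the lemma gives
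$$T(D^Ny)\in\hat\lambda^NS\,(w+\epsilon\M[[\epsilon,w]]).$$
So $D^Ny\ne0$ in $B$, and $T(D^Ny)$ has a zero $w_*\in\epsilon\M[[\epsilon]]$ by the formal implicit function theorem. Put $f_*=(Tf)(w_*)$. The kernel is a nonzero prime ideal, so the image has transcendence degree $1$ over $K$, and $F$ is finite over $K(z)$. In particular $F$ is stable under $d/dz$.

The assertions on $h$, $\lambda_*$ and $y_*$ are now clear. Moreover $y_*'-p_*=S(w_*'-W(w_*))$, so $v(E)\ge n_0$. If $E$ were zero, (\ref{euniq}) would give $\hat y=y_*$, and $\hat y$ would be algebraic.
\end{proof}

The value of $N$ will be fixed after Lemma~\ref{lem2}. From now on we write $\lambda$ for $\lambda_*$. Let $g$ be the finite family of elements of $F$
$$g_0=\frac{E'}{\lambda E},\qquad g_{ij}=(c_{ij})_*E^{i+j-1}.$$
We make the change of unknown
\begin{equation}\label{echange}
y=y_*+E\,(1+u).
\end{equation}
Then $y'=p_*+\lambda E\varpi$ with $\varpi=1+g_0(1+u)+u'/\lambda$. Expanding $P$ at $(y_*,p_*)$ and dividing by $\lambda E(P_p)_*$ turns (\ref{e1}) into
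$$\varpi-(1+u)+\sum_{i+j\ge2}g_{ij}(1+u)^i\varpi^j=0.$$
For small $g$ and $|u|<3$ we solve this for $\varpi$ near $1+u$. The result is the auxiliary equation
\begin{equation}\label{eaux}
du=(u+G)\,\Lambda,\qquad\Lambda=\lambda\,dz,
\end{equation}
where $G$ is a holomorphic function of $(g,u)$ which vanishes for $g=0$. It remains to find where $g$ is small.

\subsection{Semistable reduction and the levels}\label{sec32}

The field $F$ is the function field of a family of compact curves over a punctured $\epsilon$-disc. We apply the semistable reduction theorem (\cite{hamo}, Section 3.C; \cite{liu}, Section 10.4) in the following form. After a ramification $\epsilon=\tau^M$, where $M$ can be taken divisible by any given integer, the family extends to a smooth complex surface $\X$, proper over a $\tau$-disc, with fibres $X_\tau$ and these properties.
\begin{itemize}
\item The map $z:\X\to\mathbb{P}^1$ is holomorphic. The fibres $X_\tau$ with $\tau\ne0$ are smooth, and $X_0$ is reduced, with smooth components crossing normally.
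\item The zeros and poles of $dz$ along the fibres, and of finitely many given nonzero elements of $F$, lie in the union of $X_0$ and of finitely many disjoint sections.
\end{itemize}
As given elements we take those of $y_*,E,\lambda,g_0,g_{ij}$ which are not zero. The sections meet $X_0$ at smooth points, called \emph{marked points}. Nodes and marked points are called \emph{special}.

For all but finitely many $z_0\in U$, the map $(z,\tau)$ is a trivial covering over a neighborhood of $(z_0,0)$, without special points. Expanding in $\tau$ on its sheets gives $[F:K(z)]$ distinct $K(z)$-embeddings of $F$ in the Laurent series whose coefficients are meromorphic germs at $z_0$. These are all the embeddings. So the inclusion $F\subset\M((\epsilon))$ corresponds to one sheet, and in particular the elements of $F$ are convergent series. We call $x_0$ the point of this sheet above $(z_0,0)$, and $C_1$ the component of $X_0$ through it. The order of vanishing along $C_1$ is $M\ord$, so $C_1$ does not depend on $z_0$.

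The \emph{level} $k(C)$ of a component $C$ is the integer such that $\tau^{k(C)}\Lambda$ restricts to a nonzero meromorphic differential $\omega_C$ on $C$. At a special point of $C$ we use coordinates $(s,t)$ with $C=\{t=0\}$. At a node we have $\tau=st$. At a marked point we have $\tau=t$, and the section is $\{s=0\}$. Each of the given functions is a monomial times a unit, and along the fibres
\begin{equation}\label{eloc}
\Lambda=\tau^{-k(C)}s^{-m}\cdot\hbox{unit}\cdot\frac{ds}{s},\qquad m\in\mathbb{Z}.
\end{equation}
The point is a simple pole of $\omega_C$ if $m=0$, and a multiple pole if $m\ge1$.

\begin{defin}
A component is \emph{reachable} if it is $C_1$, or if it meets a reachable component $C$ at a multiple pole of $\omega_C$.
\end{defin}

At a special point of $C$, let $v_\rho$ be the monomial valuation with $v_\rho(\tau)=1$ and $v_\rho(s)=\rho$. Here $0\le\rho\le1$ at a node, and $0\le\rho<\infty$ at a marked point. Thus $v_0$ is the order along $C$, and at a node $v_1$ is the order along the other component. For $c\ne0$ the function $\rho\mapsto v_\rho(c)$ is continuous and piecewise affine, with rational break points.

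Let $\vartheta$ be the derivation $s\,d/ds$ along the fibres. It does not decrease $v_\rho$, and $c'=\vartheta c/\vartheta z$. Hence
\begin{equation}\label{ek}
v_\rho(c'/\lambda)\ge v_\rho(c)+k,\qquad\hbox{where }\ k=-v_\rho(\lambda\,\vartheta z)=k(C)+m\rho.
\end{equation}
At a node, the value of $k$ for $\rho=1$ is the level of the other component. Let $h=h(\rho)$ be the size (\ref{ehE}) for $v_\rho$. We say that $v_\rho$ is \emph{good} if
\begin{equation}\label{egood}
k>0\quad\hbox{and}\quad v_\rho(E)>k+3\nu h.
\end{equation}
For a good valuation we may apply Lemma~\ref{lem1} with $S=E$ and set $w=0$. Since $(D^Ny)_*=0$, this gives $v_\rho(\lambda^NE)=v_\rho(y_*^{(N)})$. By (\ref{ek}), every good valuation therefore satisfies
\begin{equation}\label{egain}
v_\rho(E)\ge Nk-h.
\end{equation}
This improves (\ref{egood}) as long as $h/k$ is small compared with $N$. The curve $F$ becomes more complicated as $N$ grows, so it is essential that the constant in the next lemma does not depend on $N$.

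\begin{lemma}\label{lem2}
There is a constant $A_0$, depending only on $P$, with the following property when $M$ is sufficiently divisible. If $m\ge1$, $\rho$ is irrational and $v_\rho$ is good, then $|dh/d\rho|\le A_0m$.
\end{lemma}
\begin{proof}
Each $f\in\{x_1,\dots,x_4,\lambda\}$ satisfies in $B$ a nontrivial relation
\begin{equation}\label{erel}
\sum_{i,j}R_{ij}(z)f^i(Df)^j=0,\qquad R_{ij}\in K[z],
\end{equation}
because $B$ has transcendence degree $1$ over $K(z)$. Fix these five relations, keeping only the nonzero $R_{ij}$. Let $\mathcal{Z}$ be the finite set of the roots of all the $R_{ij}$. They are convergent Puiseux series in $\epsilon$, and we take $M$ so that they are meromorphic in $\tau$.

Write $v=v_\rho$, and $c_1\approx c_2$ if $v(c_1-c_2)>v(c_1)$. As $\rho$ is irrational, every nonzero meromorphic germ $c$ satisfies $c\approx\gamma\tau^as^b$ for unique $\gamma\in\C^\star$ and $a,b\in\mathbb{Z}$. We write $b=b(c)$. This number is the slope of $\rho\mapsto v_\rho(c)$, and $v(\vartheta c-b(c)c)>v(c)$. Put $\ell=b(\vartheta z)$. The function $z$ is a Laurent series in $(s,t)$, and $\vartheta$ kills the monomials with $b=0$, so $\ell\ne0$. Put $\zeta=\vartheta z/\ell$.

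Let $\mathcal{Z}'$ be the set of $\alpha\in\mathcal{Z}$ with $b(z-\alpha)\ne0$. For such $\alpha$ we have $\vartheta z\approx b(z-\alpha)\cdot(z-\alpha)$, hence $b(z-\alpha)=\ell$ and $z-\alpha\approx\zeta$. For the other $\alpha$, the germ $z-\alpha$ is equivalent to a function of $\tau$ alone. If there is some $\alpha_0\in\mathcal{Z}'$, this function can be taken to be $\alpha_0-\alpha$. Indeed $z-\alpha$ and $z-\alpha_0$ have different valuations, and their difference has $b=0$. It follows that
$$R_{ij}(z)\approx\gamma_{ij}\tau^{a_{ij}}\zeta^{n_{ij}},\qquad\gamma_{ij}\in\C^\star,$$
where $n_{ij}$ counts the roots of $R_{ij}$ in $\mathcal{Z}'$. If $\mathcal{Z}'\ne\emptyset$, the numbers $\gamma_{ij}$ belong to a finite set which depends only on $P$.

Now let $f$ be $\lambda$, or one of the $x_l$ with $v(x_{l*})\le0$. We claim that $\mu=b(f_*)/\ell$ belongs to a finite set $\mathcal{S}$ which depends only on $P$. We may assume $\mu\ne0$. By (\ref{egood}),
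$$v\big(\vartheta z\cdot\lambda E(\nabla f)_*\big)\ge-k+v(E)-\nu h>2\nu h\ge v(f_*).$$
Multiplying (\ref{eder}) by $\vartheta z$, we get $(Df)_*\approx\mu f_*/\zeta$. So the terms of (\ref{erel}) are mapped to elements equivalent to
$$\gamma_{ij}\,\mu^j\,\tau^{a_{ij}}f_*^{\,i+j}\zeta^{\,n_{ij}-j}.$$
The leading monomials of the terms of least valuation cancel. There are at least two such terms, and $(i+j)\mu+n_{ij}-j$ has the same value for all of them.

If two of them have different values of $i+j$, this leaves finitely many possibilities for $\mu$. Otherwise they share $i+j$, $n_{ij}-j$ and $a_{ij}$, and their indices $j$ are distinct. Then some $n_{ij}$ is nonzero, so $\mathcal{Z}'\ne\emptyset$, and $\mu$ is a root of the nonzero polynomial $\sum\gamma_{ij}\mu^j$ formed with these terms. There are finitely many such polynomials. This proves the claim.

The claim gives $|dh/d\rho|\le|\ell|\max_{\mu\in\mathcal{S}}|\mu|$. Applied to $\lambda$, together with $-m=b(\lambda)+\ell$ and $m\ne0$, it gives
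$$m\ge|\ell|\min\{|1+\mu|:\mu\in\mathcal{S},\ \mu\ne-1\}.$$
The lemma follows.
\end{proof}

We now put $A=\max(A_0,\hat h/\hat k)$, and fix $N>\max\{n_0,\,1+(3\nu+1)A\}$.

\begin{prop}\label{propgood}
Let $C$ be a reachable component. Then $k(C)\ge1$, and the following hold for $|u|\le2$.
\begin{enumerate}
\item The function $G/\tau$ is holomorphic near every point of $C$ which is not special, and near every multiple pole of $\omega_C$.
\item There are $s_0>0$ and $\rho_0\in(0,1/2]$ such that, near every special point of $C$, the function $G$ is holomorphic and $O(|\tau|^{1/2})$ on $|\tau|^{\rho_0}\le|s|\le s_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We show that the order along $C$ is a good valuation with $h\le Ak$. For $C_1$ this is Proposition~\ref{propapp}. Assume it for $C$, and consider a multiple pole of $\omega_C$.

Goodness is an open condition on $\rho$. Suppose that $v_\rho$ is good for $0\le\rho<\rho_1$. Since $dk/d\rho=m$, Lemma~\ref{lem2} gives $h\le Ak$ on this interval, and then (\ref{egain}) gives
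$$v_\rho(E)-k-3\nu h\ge\big(N-1-(3\nu+1)A\big)k.$$
By continuity both inequalities hold at $\rho_1$, so $v_{\rho_1}$ is good. Thus all the $v_\rho$ are good and satisfy $h\le Ak$. At a node, $\rho=1$ gives the assertion for the next component.

For a good valuation, $v_\rho(g_0)\ge k>0$ and $v_\rho(g_{ij})\ge v_\rho(E)-\nu h>0$. So the entries of $g$ vanish along $C$. Near a special point a nonzero entry is $\tau^as^b$ times a unit, with $a\ge1$. This gives the second assertion. At a multiple pole we have $a+b\rho>0$ for all the allowed $\rho$. This means $a+b\ge1$ at a node and $b\ge0$ at a marked point. In both cases $\tau^{a-1}s^b$ is holomorphic, which proves the first assertion.
\end{proof}

Near $x_0$, equation (\ref{eaux}) reads $u=u'/\lambda-G$, where $1/\lambda$ and $G$ are divisible by $\tau$. It has a unique formal solution $\hat u$ in powers of $\tau$, and $\hat u$ has no constant term. By (\ref{euniq}),
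\begin{equation}\label{eyu}
\hat y=y_*+E\,(1+\hat u).
\end{equation}

\section{Analytic solutions of the auxiliary problem}\label{sec4}

In this section and the next one the parameter is $\tau$, the levels are integers, $\theta=\arg\tau$, and $|\tau|$ is as small as needed. With Section~\ref{sec62} in mind, we allow a node which is a multiple pole to have the equation $st=\tau^n$ with $n\ge1$. Units are then holomorphic functions of $(s,t,\tau)$.

\subsection{Solutions along progressive paths}

Consider a piecewise smooth path $\Gamma$ in a fibre $X_\tau$, along which $\Lambda$ and $G$ are holomorphic and $\Lambda(\dot\Gamma)\ne0$. We call it \emph{progressive} if at each of its points
$$\sup_{|u|\le1}\max(|G|,|\partial_uG|)<\frac14\cos\phi,\qquad\hbox{where }\phi=\arg\Lambda(\dot\Gamma).$$
Its \emph{height} is $\re\int_\Gamma\Lambda$. Lengths in $X_\tau$ are measured with $|\Lambda|$. Estimates of the following type are classical, see for instance \cite{crss}.

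\begin{lemma}\label{lem3}
Let $\Gamma$ be a progressive path of height at least $H$.
\begin{enumerate}
\item A solution of (\ref{eaux}) whose value $u_1$ at the end of $\Gamma$ satisfies $|u_1|\le1$ extends along $\Gamma$, with $|u|\le\max(1/4,|u_1|)$. Two such solutions differ by at most $2e^{-H/2}$ at the origin of $\Gamma$.
\item Let $u_\Gamma$ be the solution which vanishes at the end. Let $\Gamma$ vary continuously among the progressive paths of $X_\tau$ with a fixed origin and height at least $H$, its end describing a curve of length $L$. Then the value of $u_\Gamma$ at the origin changes by at most $Le^{-H/2}$.
\item If $\Gamma$ is an infinite path of infinite height, exactly one solution $u_\Gamma$ satisfies $|u_\Gamma|\le1$ along it. It is the limit of the solutions attached to the truncations of $\Gamma$. Its value at the origin is constant in any continuous family of such paths which can be truncated with $H\to\infty$ and $L=O(H)$.
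\end{enumerate}
\end{lemma}
\begin{proof}
In terms of the arc length $l$, the equation is $du/dl=e^{i\phi}(u+G)$. Hence $d|u|/dl\ge(|u|-1/4)\cos\phi$ while $|u|\le1$. The difference $w$ of two solutions in the unit disc satisfies $d|w|/dl\ge\frac12|w|\cos\phi$. Integrating backwards gives the first assertion.

Locally in the family, the value of $u_\Gamma$ at the origin is a holomorphic function of the end point. Moving this point by a length $dL$ changes the value of the solution at the old end point by at most $dL$, to first order. The change at the origin is then at most $e^{-H/2}dL$. This gives the second assertion, and the third follows from the first two.
\end{proof}

\subsection{Routes and broken geodesics}

On a component $C$ of level $k$, a \emph{ray of direction $d$} is a curve $\gamma(l)$, $l\ge0$, with $\omega_C(\dot\gamma)=e^{ikd}$. We call it \emph{free} if it is defined for all $l>0$ and meets no special point for $l>0$.

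\begin{lemma}\label{lem4}
There is a countable set $\Theta\subset\R$ with the following property. Let $d\notin\Theta$, and let $\gamma$ be a ray of direction $d$ on a reachable component $C$, issued from $x_0$ or from a special point which is not a pole. Then $\gamma$ is free. If $\omega_C$ has a pole, $\gamma$ tends to a pole.
\end{lemma}
\begin{proof}
Consider the nonzero integrals of $\omega_C$ along paths which avoid the poles, and which are closed or have their ends among $x_0$ and the special points. They form a countable set. Exclude the $d$ for which one of them lies in $e^{ik(C)d}\R$, for some reachable $C$. For the other directions $\gamma$ is free, no trajectory is closed, and no trajectory joins two zeros.

We use the structure theorem for trajectories (\cite{st}, Sections 10 and 11), applied to $e^{-2ik(C)d}\omega_C^2$. It says that a ray which is not closed, and tends neither to a zero nor to a pole, is recurrent. Its closure is then the closure of a domain bounded by trajectories joining zeros, and contains no pole. In our case this boundary is empty, so the closure is $C$ and there is no pole.
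\end{proof}

We now define \emph{routes}. Let $\gamma_1(\cdot,d)$ be the ray of direction $d$ on $C_1$ issued from $x_0$. Suppose that we have a component $C_j$, with level $k_j$ and differential $\omega_j$, and rays $\gamma_j(\cdot,d)$ on it for $d\in\R$. We choose a direction $d_j$ such that $d_1,\dots,d_j$ are admissible and $\gamma_j(\cdot,d_j)$ is free.

Suppose that this ray tends to a multiple pole. Multiplying the coordinates by constants, we write (\ref{eloc}) as
\begin{equation}\label{esigma}
\Lambda=\big(1+O(|s|+|t|+|\tau|)\big)\,d\sigma,\qquad\sigma=\tau^{-k_j}s^{-m}.
\end{equation}
Along a ray of direction $d$ near the pole, the derivative of $s^{-m}$ is $e^{ik_jd}(1+O(s))$. So for $d$ close to $d_j$ the rays $\gamma_j(\cdot,d)$ are free and tend to the same pole, with $s^{-m}\sim le^{ik_jd}$ uniformly in $d$. We use the remaining root of unity in the choice of $s$, and the branch of $\arg s$, to have
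$$-m\arg s\to k_jd\quad\hbox{along }\gamma_j(\cdot,d).$$
If the pole is a node, let $C_{j+1}$ be the other component. Since $\sigma=\tau^{-k_j-mn}t^m$, its level is $k_{j+1}=k_j+mn$, and $\omega_{j+1}=(1+O(t))\,d(t^m)$. There are $m$ rays of direction $d$ on $C_{j+1}$ issued from the node. We let $\gamma_{j+1}(\cdot,d)$ be the one which leaves with $\arg t=k_{j+1}d/m$, and we continue.

The levels increase, so the process stops on some component $C_q$. We have a route
\begin{enumerate}
\item \emph{of the first kind}, if $\gamma_q(\cdot,d_q)$ tends to a multiple pole which is a marked point;
\item \emph{of the second kind}, if it tends to a simple pole;
\item \emph{of the third kind}, if $\omega_q$ has no pole.
\end{enumerate}
By Lemma~\ref{lem4}, admissible directions outside $\Theta$ always produce a route of one of these kinds.

Fix a route. Near a simple pole with residue $\beta$, the rays of direction $d$ tend to the pole exactly when $\re(\beta e^{-ik_qd})<0$, which is an open condition. So we can fix $0<\delta<\pi/(8k_q)$ with this property: whenever $\gamma_j(\cdot,d_j)$ tends to a pole, the rays $\gamma_j(\cdot,d)$ with $|d-d_j|\le2\delta$ are free and tend to it in the way just described.

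A tuple $\dd=(d_1',\dots,d_j')$, with $j\le q$, is \emph{adapted} to $\theta$ if
\begin{equation}\label{eadapt}
|d_i'-\theta|<\frac{\pi}{2k_i}-\delta\quad(i\le j),\qquad|d_i'-d_i|\le2\delta\quad(i<j).
\end{equation}
This condition is open in $\theta$. The adapted tuples form a convex set, which is nonempty when $\theta$ is at distance less than $\delta$ from $I_{j-1}$. We put
$$\xi_i=(e^{\sqrt{-1}\,d_i'}/\tau)^{k_i},\qquad\hbox{so that }\ |\arg\xi_i|<\pi/2-\delta.$$
A \emph{segment} $[\xi]$ is a path in $X_\tau$ along which $\int\Lambda$ runs linearly from $0$ to $\xi$. Given $0<r<R$, let $\Gamma(\dd)$ be the broken geodesic which starts at the point $(z_0,\tau)$ near $x_0$ and consists of the successive segments
$$[R\xi_1],\ \dots,\ [R\xi_{j-1}],\ [r\xi_j].$$

\begin{lemma}\label{lem5}
There are $r$ small and $R$ large such that, uniformly for adapted $\dd$, the path $\Gamma(\dd)$ exists and stays in a fixed compact set on which $G/\tau$ is holomorphic. Its end is at distance $O(|\tau|^{1/2})$ from $\gamma_j(r,d_j')$ in $\X$. This remains true if the condition on the last direction is weakened to $|d_j'-\theta|\le\pi/(2k_j)$.

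The last segment can be prolonged to $[T\xi_j]$, with the same conclusions for $\gamma_j(T,d_j')$, provided $\gamma_j(l,d_j')$ is not special for $0<l\le T$. This holds uniformly on compact sets of such pairs $(T,d_j')$.
\end{lemma}
\begin{proof}
Away from the special points, the vector field along the fibres dual to $\tau^{k_j}\Lambda$ is holomorphic near $C_j$. The segment $[T\xi_j]$ is its flow for the time $T\exp(\sqrt{-1}\,k_jd_j')$. The case $j=1$ and the assertion on prolongation follow from the smooth dependence of a flow on its initial point.

We pass from $j$ to $j+1$. Choose a neighborhood of the node in which $d\sigma/\Lambda$ has modulus in $[1/2,2]$ and argument in $[-\delta/4,\delta/4]$. Let $\sigma_0$ be the value of $\sigma$ at the end of $[R\xi_j]$, a point close to $\gamma_j(R,d_j')$. If $R$ is large, $|\sigma_0|$ is comparable to $R|\tau|^{-k_j}$, and $\arg\sigma_0=-k_j\theta-m\arg s$ is within $\delta/4$ of $k_j(d_j'-\theta)$. Thus $|\arg\sigma_0|\le\pi/2-3\delta/4$.

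Along the next segment, with arc length $l$, the argument of $d\sigma/dl$ is within $\delta/4$ of $\arg\xi_{j+1}\in[-\pi/2,\pi/2]$. So $\sigma_0$ and all the velocities lie in a convex cone of opening at most $\pi-\delta/2$. Therefore $\sigma$ stays in this cone, and
$$c_\delta(|\sigma_0|+l)\le|\sigma|\le|\sigma_0|+2l,$$
with $c_\delta>0$ depending only on $\delta$. For $l\le r|\tau|^{-k_{j+1}}$ this gives $|s|^m=O(1/R)$ and $|t|^m\le3r$. If $R$ is large and $r$ is small, the segment cannot leave the neighborhood, so it exists. At its end $|t|^m\ge c_\delta r$, and hence $s=O(\tau)$.

To locate the end we integrate (\ref{esigma}) term by term on the fibre $st=\tau^n$. This gives
$$\tau^{k_{j+1}}\Lambda=d\big(t^m\varphi(s,t,\tau)\big)+\tau^{mn}b(\tau)\frac{ds}{s},$$
with $\varphi$ and $b$ holomorphic and $\varphi(0)=1$. At the start of the segment $t^m=O(\tau)$, and along it $\log s$ varies by $O(\log(1/|\tau|))$. So at the end
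$$t^m\varphi(0,t,0)=r\exp(\sqrt{-1}\,k_{j+1}d_{j+1}')+O(|\tau|^{1/2}).$$
The left side is the primitive of $\omega_{j+1}$ which vanishes at the node. Hence the end is within $O(|\tau|^{1/2})$ of the point at time $r$ on one of the $m$ rays of direction $d_{j+1}'$. Finally, $l/|\sigma_0|$ is large at the end, so $m\arg t=k_{j+1}\theta+\arg\sigma$ is within $\delta/2$ of $k_{j+1}d_{j+1}'$. This singles out the ray $\gamma_{j+1}(\cdot,d_{j+1}')$.
\end{proof}

We also take $r$ so small that $\int_{x_0}\omega_1$ maps a neighborhood of $x_0$ without special points conformally onto a disc of radius $2r$. Let $U_0$ be a small disc around $z_0$. For $z\in U_0$ we can replace the initial piece $[r\xi_1]$ of $\Gamma(\dd)$ by the segment from $(z,\tau)$ to the same end point. Its direction changes by less than $\delta/2$, and its length by a factor close to $1$.

For adapted $\dd=(d_1',\dots,d_j')$ all these paths are progressive, since $G=O(\tau)$ on them, and their heights are at least $c|\tau|^{-k_j}$. So $u_{\Gamma(\dd)}$ is a solution of (\ref{eaux}) on $U_0$, bounded by $1/4$, and the estimates of Lemma~\ref{lem3} hold uniformly on $U_0$. For fixed $\dd$ it is holomorphic in $\tau$, because the end of $\Gamma(\dd)$ is obtained by holomorphic flows for holomorphic times.

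\section{Formal series solutions and multi-level asymptotics for the auxiliary problem}\label{sec5}

We keep a route, with its levels $k_1<\dots<k_q$ and directions $d_1,\dots,d_q$. Let $\mathbb{E}$ be the space of bounded holomorphic functions on $U_0$.

\begin{prop}\label{proptower}
For $0\le j<q$, the functions $u_{\Gamma(\dd)}$ with $\dd=(d_1',\dots,d_{j+1}')$ adapted define a section $u_j$ of $\A/\A^{\le-k_{j+1}}$ on $I_j$. These sections form a tower for $\hat u$.
\end{prop}
\begin{proof}
Join two tuples adapted to $\theta$ by a line segment. The corresponding paths have heights at least $c|\tau|^{-k_{j+1}}$. The integral of $\Lambda$ along them is $R\xi_1+\dots+R\xi_j+r\xi_{j+1}$, so their ends describe a curve of length $O(|\tau|^{-k_{j+1}})$. By Lemma~\ref{lem3}.2 the two functions have a $k_{j+1}$-flat difference.

For $j\ge1$, the path $\Gamma(d_1',\dots,d_j')$ is an initial part of $\Gamma(d_1',\dots,d_{j+1}')$. By Lemma~\ref{lem3}.1, $u_j-u_{j-1}$ is $k_j$-flat.

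For $j=0$ the construction is invariant under adding $2\pi$ to $\theta$ and $d_1'$. So finitely many of the functions cover a punctured disc. By Theorem (RS) they have a common Gevrey expansion of order $1/k_1$. It solves (\ref{eaux}) formally, so it is $\hat u$.
\end{proof}

\begin{theo}\label{teoaux}
If the route is of the first or of the second kind, then $\hat u\in\mathbb{E}[[\tau]]$ has a sum of that kind, which solves (\ref{eaux}). If it is of the third kind, then $\hat u(z_0,\tau)$ has a sum of the third kind. In all cases the sum is bounded by $1$.
\end{theo}
\begin{proof}
Write $k=k_q$ and $\eta=(e^{id_q}/\tau)^k$. In the first two cases we take $|\theta-d_q|<\pi/(2k)+\delta$, and use the adapted tuples $\dd=(d_1',\dots,d_q')$ which also satisfy $|d_q'-d_q|\le2\delta$. They form a nonempty convex set.

\medskip
\emph{First kind.} Prolong the last segment of $\Gamma(\dd)$ to $[T\xi_q]$ with $T$ large. As in the proof of Lemma~\ref{lem5}, from then on $\sigma$ stays in a convex cone and $|s|^m=O(1/T)$. Now $t=\tau$, so the segment can be prolonged forever in the region where $G=O(\tau)$. We obtain a progressive path of infinite height. Let $u$ be the solution given by Lemma~\ref{lem3}.3.

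The solution $u$ is holomorphic in $(z,\tau)$, as a locally uniform limit. It does not depend on $\dd$, because the truncations at $[T\xi_q]$ have $H\ge cT|\eta|$ and $L=O(T|\eta|)$. So it is defined on the whole sector. Lemma~\ref{lem3}.1, applied to $\Gamma(\dd)$, gives (\ref{eflat}).

\medskip
\emph{Second kind.} Write the residue at the pole as $\beta=-|\beta|e^{ikd^*}$, with $k|d_q-d^*|<\pi/2-2k\delta$. This is possible by the choice of $\delta$. Put $\chi=k(\theta-d^*)$, so that $|\chi|<\pi-\delta$ on our sector. Take $s_0$ so small that, on $|\tau|^{\rho_0}\le|s|\le s_0$, the quotient of $\Lambda$ by
$$\beta\tau^{-k}\frac{ds}{s}=-|\beta\eta|\,e^{-i\chi}\,\frac{ds}{s}$$
is close to $1$, with argument at most $\delta/4$ in absolute value. Prolong the last segment of $\Gamma(\dd)$ to $[T\xi_q]$, with $T$ large and fixed. All these paths end in a fixed annulus $\mathcal{R}=\{s_1\le|s|\le s_0\}$.

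It is enough to construct, for $\tau$ in a domain of the second kind, a \emph{single-valued} solution on $\mathcal{R}$ which is bounded by $1$ and holomorphic in $\tau$. Indeed, we then continue it backwards along the paths. The result is independent of $\dd$ by homotopy, and it satisfies (\ref{eflat}) by Lemma~\ref{lem3}.1.

If $\pi/8<|\chi|<\pi-\delta$, each circle $|s|=\hbox{constant}$ in $\mathcal{R}$ is progressive for one of its orientations. Describe it infinitely many times. The solution given by Lemma~\ref{lem3}.3 is single-valued, by uniqueness, and bounded by $1/4$. It extends to the nearby circles, where by uniqueness it agrees with their solutions. So there is exactly one single-valued solution on $\mathcal{R}$ bounded by $1$, and it is holomorphic in $\tau$.

Now let $|\chi|<\pi/4$. In the plane of $\log s$, let $\tilde{\mathcal{R}}$ be the rectangle above $\mathcal{R}$ with $|\arg s|\le3\pi$. The straight lines from its points to $\rho_0\log\tau+i\alpha$, with $|\alpha|\le2\pi$, are almost horizontal. By Proposition~\ref{propgood}.2 they are progressive, with heights at least $c|\eta|\log|\eta|$. Let $u^0$ be the solution on $\tilde{\mathcal{R}}$ which vanishes at $\rho_0\log\tau$. It is holomorphic in $\tau$ and bounded by $1/4$. Its translate by $2\pi i$ is the solution which vanishes at $\rho_0\log\tau-2\pi i$. By Lemma~\ref{lem3}.2 there is $c>0$ such that
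$$|u^0(s_0e^{2\pi i})-u^0(s_0)|\le\varkappa^4,\qquad\varkappa=|\eta|^{-c|\eta|}.$$

By Gronwall's lemma there is $C$ such that, for $|w|\le e^{-C|\eta|}$, the solution with $u(s_0)=u^0(s_0)+w$ exists on $\tilde{\mathcal{R}}$ and is bounded by $1/2$. Cauchy's estimates give, for $|w|\le\varkappa^2$,
$$u(s_0e^{2\pi i})-u(s_0)=(e^{2\pi i\mu}-1)\,w+O(e^{2C|\eta|}\varkappa^4),$$
where
$$\mu=\frac1{2\pi i}\int_{s_0}^{s_0e^{2\pi i}}\big(1+\partial_uG|_{u=u^0}\big)\Lambda=\beta\tau^{-k}(1+O(\tau)).$$
Suppose that $|e^{2\pi i\mu}-1|>\varkappa$. Since $e^{2C|\eta|}\varkappa\to0$, Rouch\'e's theorem gives exactly one $w$ with $|w|<\varkappa^2$ for which $u$ is single-valued. This $w$ is holomorphic in $\tau$. For $\pi/8<|\chi|<\pi/4$ we recover the previous solution, by its uniqueness.

It remains to locate the excluded values of $\tau$. The function $\mu$ is holomorphic in $\eta$. By Cauchy's estimates, $d\mu/d\eta$ tends to $\beta e^{-ikd_q}$ in $|\chi|\le\pi/8$. So $\mu$ is bi-Lipschitz far out in that sector. It takes each large negative integer value $-n$ at one point $\eta_n$, and $\eta_n/n\to-e^{ikd_q}/\beta$. The set where $|e^{2\pi i\mu}-1|\le\varkappa$ is then contained in discs $|\eta-\eta_n|\le n^{-c'n}$, as required.

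\medskip
\emph{Third kind.} The ray $\gamma=\gamma_q(\cdot,d_q)$ is free, but it may pass arbitrarily close to special points. We first push it away from them. Choose $\ell>0$ so that the discs of radius $2\ell$ about the special points of $C_q$, for the metric $|\omega_q|$, are disjoint flat cones which do not contain $x_0$. In the cone about $a$ we use $X+iY=e^{-ikd_q}\int_a\omega_q$.

Let $0<\varrho<\ell$. Each passage of $\gamma$ through $\{|X|\le\ell,\ |Y|\le\varrho\}$, except its initial piece if $q>1$, is a full horizontal segment $Y=Y_0\ne0$. Replace it, in the same sheet and on the same side of $Y=0$, by the graph
$$|Y|=\max\{|Y_0|,\ \varrho\,(1-|X|/\ell)\}.$$
The new path $\gamma^\varrho$ depends continuously on $\varrho$, and its slope is at most $\varrho/\ell$. Apart from the initial piece, it stays at distance at least $\varrho/2$ from the special points. It agrees with $\gamma$ on any given bounded time interval if $\varrho$ is small.

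Remove from $C_q$ the discs $|s|<|\tau|^{\rho_0}$ about the special points. By Ehresmann's theorem, what remains has embeddings $\Psi_\tau$ into $X_\tau$ which depend smoothly on $\tau$, reduce to the identity at $\tau=0$, and preserve the coordinate $s$ near each special point. There $|t|\le|\tau|^{1/2}$. So by (\ref{eloc}) and Proposition~\ref{propgood},
$$\Psi_\tau^*(\tau^k\Lambda)=\omega_q+O(|\tau|^{1/2})\,|\omega_q|,\qquad G\circ\Psi_\tau=O(|\tau|^{1/2}).$$

Put $b=\rho_0/4\le1/8$, and let $\Omega$ be the domain $|\arg\eta|<\pi/2-|\tau|^b$ with $|\tau|$ small. For $\tau\in\Omega$ choose $|\tau|^{3b}<\varrho<|\tau|^{2b}$. Choose $d_1',\dots,d_{q-1}'$ as in (\ref{eadapt}) for $j=q$, and put $d_q'=d_q$, so that $\xi_q=\eta$. For $T\ge r$ we form an infinite path in three parts:
\begin{itemize}
\item $\Gamma(\dd)$, with its last segment prolonged to $[T\eta]$;
\item the short segment from its end to $\Psi_\tau(\gamma(T+|\tau|^{1/4}))$;
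\item the rest of $\Psi_\tau\circ\gamma^\varrho$.
\end{itemize}
The third part is defined, because $|s|\ge c\varrho\ge|\tau|^{\rho_0}$ on it. By Lemma~\ref{lem5} and the estimates above, the argument of $\Lambda$ on the last two parts is $\arg\eta+O(|\tau|^{2b})$. Its cosine is at least $|\tau|^b/2$, so the path is progressive. This holds for $|\tau|$ small, uniformly for bounded $T$.

Let $u(\tau)$ be the value at $z_0$ of the solution given by Lemma~\ref{lem3}.3, with $T=r$. By the same lemma it is independent of $\dd$, $\varrho$ and $T$, since the ends of the truncations at a given time move by a bounded length.

To see that $u$ is holomorphic, keep $\dd$ and $\varrho$ fixed near a given $\tau$, and truncate at the time $l$. The value at $z_0$ is then a holomorphic function of the end point in $\X$, composed with the smooth section $\tau\mapsto\Psi_\tau(\gamma^\varrho(l))$. The $\bar\partial_\tau$-derivative of this section is tangent to the fibre, and bounded independently of $l$. By Lemma~\ref{lem3}.2, the $\bar\partial_\tau$-derivative of the value tends to $0$ locally uniformly as $l\to\infty$. So the limit $u$ is holomorphic.

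Near an interior direction $\theta_0$ of $I_q$, the path $\Gamma(\dd)$ has height at least $c|\eta|$. This stays true while we turn $d_q'$ from $d_q$ to $\theta_0$, which gives an adapted tuple. So Lemma~\ref{lem3} gives (\ref{eflat}).

We finally prove (\ref{eend}) at the end $d_q+\pi/(2k)$; the other end is symmetric. There $u_{q-1}$ is represented by the solution $\tilde u$ attached to a broken geodesic with last segment $[ir\eta]$. Fix $T\ge r$. Choose $\alpha_T\in(0,\pi/4)$ so that the rays $\gamma_q(\cdot,d_q+\alpha/k)$ with $0\le\alpha\le\alpha_T$ meet no special point for $0<l\le T$. Let $\chi=-\arg\eta$ be fixed in $(\pi/4,\pi/2)$, so close to $\pi/2$ that $T\cos\chi\le r\sin\alpha_T$.

Consider the broken geodesics with last segment $[\zeta\eta]$, where $\zeta$ moves as follows: from $T$ to $Te^{i\alpha_T}$ on a circle, then radially to $re^{i\alpha_T}$, then on a circle to $ir$. They exist by Lemma~\ref{lem5}. Throughout this motion $\re(\zeta\eta)\ge T\re\eta$, so they are progressive for small $\tau$, with heights at least $T\re\eta$. The first one is an initial part of our infinite path, and the last one defines $\tilde u$. By Lemma~\ref{lem3},
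$$u-\tilde u=O\big(|\eta|\,e^{-T\re\eta/2}\big)$$
on the ray $\arg\eta=-\chi$. As $T$ is arbitrary, (\ref{eend}) follows.
\end{proof}

\textbf{Remark:} For a route of the first kind, the construction takes place in a neighborhood of the closures of its rays. It only uses there that $\tau^{k_j}\Lambda$ is holomorphic and nonzero along the rays, the form (\ref{eloc}) at the poles, and the holomorphy of $G/\tau$.

\section{Summability of the formal solutions in the complex parameter}\label{sec6}

\subsection{First order algebraic equations}

We can now state and prove the main result.

\begin{theo}\label{teopral}
Let $\hat y$ be a formal solution (\ref{e2}) of (\ref{e1}) which satisfies Assumption (A). There are rational numbers $0<k_1<\dots<k_{q_0}$ such that, for all but finitely many $z_0\in U$, the following holds for every admissible $(d_1,\dots,d_{q_0})$ whose entries lie outside a countable set depending on $z_0$.

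There are $q\le q_0$, a domain $\Omega$ of one of the three kinds of Definition~\ref{def2}, and a solution $y(z,\epsilon)$ of (\ref{e1}), holomorphic near $\{z_0\}\times\Omega$, such that for every $n\ge0$ the function $\partial_z^ny(z_0,\epsilon)$ is the sum of that kind of $\partial_z^n\hat y(z_0,\epsilon)$, with levels $k_1,\dots,k_q$ and directions $d_1,\dots,d_q$.

For the first two kinds there is moreover a disc $U_0$ around $z_0$ such that $y$ is the sum of $\hat y$, regarded as a series whose coefficients are bounded holomorphic functions on $U_0$.
\end{theo}
\begin{proof}
If $\hat y$ is algebraic over $K(z)$, it converges near all but finitely many points, and there is nothing to prove. Otherwise we apply Section~\ref{sec3}. Let $k_1<\dots<k_{q_0}$ be the distinct numbers $k(C)/M$, for $C$ reachable. Let $z_0$ be as in Section~\ref{sec32}, and let the directions avoid $M\Theta$, with $\Theta$ given by Lemma~\ref{lem4}.

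We build a route by using the direction $d_j/M$ on any component of level $Mk_j$. Let $Mk_q$ be its last level. Theorem~\ref{teoaux} sums $\hat u$ with the levels of the route. We return to the variable $\epsilon$ and insert the levels below $k_q$ which the route has skipped.

The sum $u$ is a solution of (\ref{eaux}) near $\{z_0\}\times\Omega$. For the third kind this means the solution with the given value at $z_0$. So (\ref{echange}) defines a solution $y$ of (\ref{e1}). The functions $y_*$ and $E$ are holomorphic at $x_0$, so (\ref{eyu}) shows that $y$ is the sum of $\hat y$.

Differentiating (\ref{eaux}) gives $\partial_z^ny=\tau^{-nk(C_1)}\Phi_n(z,\tau,u)$, with $\Phi_n$ holomorphic near $(z_0,0)$ for $|u|<2$. The same formula holds for the formal solution and for all the functions of the tower, since they are solutions. As $\Phi_n$ is Lipschitz in $u$ on the unit disc, and powers of $\tau$ are absorbed by the exponentials, the estimates of Definitions~\ref{def1} and \ref{def2} pass to $\partial_z^ny$. The Gevrey expansion of the first term of the tower passes to its derivatives by Cauchy's formula on $U_0$.
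\end{proof}

By Proposition~\ref{propuniq}, once the levels, the directions and the kind are given, $y$ is determined by the single series $\hat y(z_0,\epsilon)$ and its $z$-derivatives. It does not depend on $N$ or on the surface $\X$.

\subsection{WKB solutions for polynomial potentials}\label{sec62}

Let $Q(z,\epsilon)=\sum_iq_i(\epsilon)z^i\in\C\{\epsilon\}[z]$, and let $z_0$ be any point with $Q(z_0,0)\ne0$. For each determination of $y_0=\sqrt{Q(z,0)}$ near $z_0$, the equation $\epsilon y'+y^2=Q$ has a unique formal solution $\hat y$ with this leading term. The corresponding WKB solution of (\ref{e3}) is
$$\hat\psi=\exp\left(\frac1\epsilon\int_{z_0}^zy_0\,dz\right)\hat\Psi(z,\epsilon),\qquad\hat\Psi=\exp\left(\int_{z_0}^z\frac{\hat y-y_0}{\epsilon}\,dz\right).$$

Consider the Newton polygon of $Q$, that is, the lower convex hull of the points $(i,\ord q_i)$. Put $a_1=0$, and let $a_2<\dots<a_q$ be its positive slopes. Define
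$$b_j=\min_i(\ord q_i-ia_j),\qquad Q_j(w)=\lim_{\epsilon\to0}\epsilon^{-b_j}Q(\epsilon^{-a_j}w,\epsilon),\qquad k_j=1+a_j-\frac{b_j}{2}.$$
If $n_j=\deg Q_j$, then $k_1=1$ and $k_{j+1}-k_j=(1+n_j/2)(a_{j+1}-a_j)>0$.

Put $o_1=z_0$, and $o_j=0$ for $j\ge2$. We call $d$ \emph{singular at the level $k_j$} if a trajectory along which $e^{-2ik_jd}Q_j(w)\,dw^2>0$ joins $o_j$ to a zero of $Q_j$. For a polynomial quadratic differential, two points of $\C$ are joined by at most one geodesic, and every trajectory ray either ends at a zero or tends to $\infty$ (\cite{st}, Sections 14 and 15). In particular there are at most $n_j$ singular directions modulo $\pi/k_j$ at the level $k_j$.

\begin{theo}\label{teowkb}
Let $(d_1,\dots,d_q)$ be admissible, with no $d_j$ singular at the level $k_j$. Then $\hat y$ and $\hat\Psi$ are multisummable in the ordinary sense, with levels $k_1,\dots,k_q$ and directions $d_1,\dots,d_q$, uniformly for $z$ near $z_0$. The resulting sum of $\hat\psi$ is a solution of (\ref{e3}) which tends to $0$ along a path going to $z=\infty$.
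\end{theo}
\begin{proof}
Here the approximation $\sqrt Q$ suffices, and the surface is explicit. Put $\epsilon=\tau^M$, where $M\ge2$ is such that all the $Ma_j/2$ and $Mb_j/2$ are integers. The substitution $y=\sqrt Q\,(1+\tau u)$ turns the Riccati equation into (\ref{eaux}), with
$$\Lambda=-\frac{2\sqrt Q}{\epsilon}\,dz,\qquad G=\frac{\tau u^2}{2}-\frac{dQ/Q}{2\Lambda}\left(\frac1\tau+u\right).$$

Put $w_j=\epsilon^{a_j}z$, and take the closure of the image of $(z,\tau)\mapsto(w_1,\dots,w_q,\tau)$ in $(\mathbb{P}^1)^q\times\C$. Its fibre at $\tau=0$ is a chain of lines with coordinates $w_j$, the point $w_j=\infty$ being glued to $w_{j+1}=0$. Let $\X$ be the normalized double cover on which $\sqrt Q$ is defined. Above the $j$-th line the level is $Mk_j$ and $\omega_j=-2\sqrt{Q_j(w_j)}\,dw_j$. Away from the nodes, from $w_q=\infty$ and from the zeros of the $Q_j$, the family is smooth, $\epsilon^{k_j}\Lambda$ is holomorphic and nonzero, and $dQ/Q$ is holomorphic along the fibres.

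Near $w_j=\infty$ we have $Q=\epsilon^{b_j}w_j^{n_j}\cdot\hbox{unit}$. Indeed, by the definition of the polygon, the quotient of $q_iz^i$ by $q_{n_j}z^{n_j}$ is a holomorphic function of $\tau$ times $w_j^{i-n_j}$ if $i<n_j$, and times $w_{j+1}^{i-n_j}$ if $i>n_j$. Let $\iota=1$ if $n_j$ is even, and $\iota=2$ if it is odd. We use $s=w_j^{-1/\iota}$, together with $t=w_{j+1}^{1/\iota}$ if $j<q$ and $t=\tau$ if $j=q$. We get a node $st=\tau^n$ if $j<q$, and a marked point if $j=q$. In both cases (\ref{eloc}) holds with $m=\iota(1+n_j/2)\ge1$, and $dQ/Q$ is a holomorphic multiple of $ds/s$.

So in all these places $(dQ/Q)/\Lambda$ is divisible by $\epsilon^{k_j}$, hence by $\tau^2$, and $G/\tau$ is holomorphic. Since $d_j$ is not singular, the $j$-th ray is free and tends to $w_j=\infty$. We have a route of the first kind. Theorem~\ref{teoaux} and the remark after it show that $\hat y$ is multisummable. The same follows for $\hat\Psi$, since multisummability is preserved by division by $\epsilon$ of a series without constant term, by integration in $z$ and by the exponential.

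Finally, along the infinite path which defines the sum, $z$ tends to $\infty$ and $d\log\psi=-\frac12(1+\tau u)\Lambda$ with $|u|\le1$. Hence $\psi\to0$.
\end{proof}

\textbf{Remark:} For $Q=z-\epsilon^2z^2$ we have $a_2=2$, $b_2=-2$ and $Q_2=w-w^2$. The levels are $1$ and $4$, as found in \cite{suta,ta}. An equation $\epsilon^2\psi''+\epsilon p_1\psi'+p_2\psi=0$ with $p_1,p_2\in\C\{\epsilon\}[z]$ reduces to (\ref{e3}) with the polynomial potential $p_1^2/4+\epsilon p_1'/2-p_2$. So the theorem covers all such equations whose two characteristic roots are not identically equal.

\subsection{Formal solutions which are not multisummable}

We end by showing that Theorem~\ref{teopral} would be false with sums of the first kind alone. Consider the equations
\begin{equation}\label{eex1}
\epsilon z\,y'+y=f,\qquad f=\frac{\epsilon}{z-\epsilon}+\frac{\epsilon z}{1-\epsilon z},
\end{equation}
\begin{equation}\label{eex2}
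\epsilon^2(4z^3-4z)\,(y')^2=(y-z)^2.
\end{equation}
Let $\wp$ be the Weierstrass function with $(\wp')^2=4\wp^3-4\wp$. The two equations have, respectively, the formal solutions
$$\hat y=\sum_{n\ge1}\epsilon^n\left(\frac{z^{-n}}{1-n\epsilon}+\frac{z^n}{1+n\epsilon}\right)\quad(z\ne0),\qquad\quad\hat y=\sum_{n\ge0}\wp^{(n)}(x)\,\epsilon^n\quad(z=\wp(x)\ne0,\pm1).$$
Both satisfy Assumption (A). For (\ref{eex1}) we have $\omega_1=-dz/z$, so the routes are of the second kind. For (\ref{eex2}) we have $\omega_1=dx$, so they are of the third kind.

\begin{prop}\label{propex}
At no point $z$ is either of these two series multisummable in the ordinary sense, whatever the levels and the admissible directions.
\end{prop}
\begin{proof}
Let $\hat f=\sum a_n\epsilon^n$ be multisummable, and suppose that its Borel transform $\mathcal{B}\hat f=\sum a_n\zeta^n/n!$ converges near $0$. We claim that $\mathcal{B}\hat f$ extends holomorphically to some infinite open sector, with growth of finite exponential order.

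We may insert $1$ among the levels. Since $\hat f$ is Gevrey of order $1$, the functions with this Gevrey expansion on small sectors define a section of $\A/\A^{\le-1}$ on $\R$. By Theorem (W), the terms $f_j$ of the tower with $k_{j+1}\le1$ are its images. So the levels below $1$ can be deleted. A multisummable series with levels $k_j>1/2$ is a sum of series which are $k_j$-summable in the directions $d_j$ (\cite{ba}, Theorem 1, p.~57). The term of level $1$ has a Borel transform with the required property. The other terms have entire Borel transforms of finite order. This proves the claim.

For (\ref{eex2}), $\mathcal{B}\hat y=\wp(x+\zeta)$ has poles in every infinite open sector.

For (\ref{eex1}), the Borel transform of $\epsilon^n/(1-n\epsilon)$ is $n^{-n}e^{n\zeta}-\sum_{i<n}n^{i-n}\zeta^i/i!$. Since $n^{i-n}\le(n-i)^{i-n}$, summing over $n$ shows that $\mathcal{B}\hat y$ is entire and
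$$\mathcal{B}\hat y=\Phi(e^{\zeta}/z)+\Phi(-ze^{-\zeta})+O(e^{C|\zeta|}),\qquad\Phi(x)=\sum_{n\ge1}\frac{x^n}{n^n}.$$
For $x>0$ we have $\Phi(x)\ge e^{x/e}-1$. Every infinite open sector contains points $\zeta\to\infty$, with $|\re\zeta|\ge c|\zeta|$, at which one of the two arguments of $\Phi$ is positive and exponentially large while the other tends to $0$. So the growth is of infinite order in every sector.
\end{proof}

\textbf{Remark:} Theorem~\ref{teowkb} does not extend to rational potentials. With $f$ and $\hat y$ as for (\ref{eex1}), and $z\ne0,\pm i$, put
$$a=\frac{1-\epsilon}{2z}+\frac{\epsilon f'}{2f},\qquad\hat Y=\frac{f}{z\hat y}-a.$$
Then $\epsilon\hat Y'+\hat Y^2=Q$, where $Q=a^2-\epsilon a'$ is rational and $Q(z,0)=1/(4z^2)$. Since $\hat y=f/(z(\hat Y+a))$, the series $\hat Y$ is not multisummable. It is summed by Theorem~\ref{teopral}.

\end{document}
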